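\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof that One Bit Suffices for\\ Locally Private Distribution Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating a distribution on $k$ symbols from $n$ users under local differential privacy. Acharya and Sun proved that one bit per user, with no public randomness, attains the optimal risk in the high privacy regime. Their scheme pads the domain to a power of two, splits the users into groups, and inverts a Hadamard transform of the group averages. We give a proof with none of these steps. Each user sends a bit whose bias is a cosine at that user's own frequency, and a single trigonometric identity makes the estimator exactly unbiased for every $n\ge k$. We recover both bounds of the theorem, one with a four times smaller constant. We also prove these bounds for the original scheme, and extend the theorem to $n<k$, where that scheme is undefined.
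\end{abstract}

\section{Introduction}

Learning a distribution from samples is a basic statistical task, and the samples often belong to people who do not wish to reveal them. \emph{Local differential privacy (LDP)}~\cite{Warner65,KLNRS11} lets each person randomize their sample before anyone else sees it. When the reports come from small devices, their length matters as well.

Acharya and Sun~\cite{AS19} showed that the two requirements can be met together. In the high privacy regime, one-bit reports are as good as reports of any length, up to a constant factor, and the users need no shared randomness. This note gives a simpler proof of their theorem.

\subsection{Notations and Set-up}

Fix $k\ge2$ and $\eps>0$. Write $[k]=\{1,\ldots,k\}$, and let $\Delta_k$ be the simplex of distributions on $[k]$. Logarithms are natural, and
\[
c:=\frac{e^\eps+1}{e^\eps-1}>1,
\]
so that $c=\Theta(1/\eps)$ when $\eps=O(1)$. User $j\in[n]$ holds $X_j\in[k]$ and sends a message $Y_j$ to a server. Given $X_j=x$, the message equals $y$ with probability $W_j(x,y)$, independently across users.

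\smallskip\noindent\textbf{1. Privacy and Communication.}
The scheme is \emph{$\eps$-LDP} if $W_j(x,y)\le e^\eps W_j(x',y)$ for all $j,x,x',y$. It uses \emph{$\ell$ bits} if each message takes at most $2^\ell$ values. We write one-bit messages as signs $\pm1$.

\smallskip\noindent\textbf{2. Private-coin Schemes.}
A \emph{private-coin} scheme is one in which the channels $W_j$ are fixed in advance. Any coins that a user tosses alone are absorbed into that user's channel.

\smallskip\noindent\textbf{3. Distribution Estimation.}
The $X_j$ are independent draws from an unknown $p\in\Delta_k$, and the server outputs an estimate $\hat p\in\Delta_k$.

\subsection{Prior Work}

For $\eps=O(1)$ and $n\ge k^2/\eps^2$, the minimax $\ell_1$ risk under $\eps$-LDP is of order $\sqrt{k^2/(n\eps^2)}$~\cite{DJW18,YB18}. Hadamard Response~\cite{ASZ19} attains it with about $\log_2k$ bits per user. The main theorem of Acharya and Sun~\cite[Theorem~1 and Corollary~1]{AS19} gives a one-bit private-coin $\eps$-LDP scheme such that, for all $p\in\Delta_k$,
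\begin{equation}\label{eq:AS}
\EE\norm{\hat p-p}{2}^2\le\min\left\{\frac{2kc^2}{n},\ 8c\sqrt{\frac{\log k}{n}}\right\},
\qquad
\EE\norm{\hat p-p}{1}\le\sqrt{\frac{2k^2c^2}{n}}.
\end{equation}
Their scheme enlarges the domain to size $K$, the least power of two above $k$, and assigns a group of users to each column of a $K\times K$ Hadamard matrix. The analysis passes from group averages to probabilities of subsets, and from those to $p$. It ends with a projection lemma quoted from Bassily~\cite{Bassily19}.

Later treatments also rest on combinatorial designs. Acharya, Kairouz, Liu and Sun~\cite{AKLS21} analyze the same groups for sparse distributions, handling the projection by a direct inequality. Chen, Kairouz and \"Ozg\"ur~\cite{CKO20} use the recursive structure of Hadamard matrices to treat all privacy levels and message lengths. Nam, Tan and Lee~\cite{NTL24} use block designs to find the exact one-bit constant as $n\to\infty$. Xiong et al.~\cite{Xiong22} point out that the scheme of~\cite{AS19} is undefined for $n<K$, since some group is then empty. For sparse distributions they replace the Hadamard matrix by a random sign matrix, again with groups of users.

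\subsection{Our Results and Techniques}

The groups are needed because the matrix has $K$ columns while there are $n$ users. This suggests a question.
\begin{center}
\fbox{\parbox{5.3in}{\textit{Can the size of the transform be the number of users, rather than the size of the domain?}}}
\end{center}
Hadamard matrices do not exist in every order. However, the entries do not have to be signs, because a private bit can carry any number in $[-1,1]$ as its rescaled mean. Real orthogonal matrices with entries of size $O(1/\sqrt n)$ exist in every order $n$, and the discrete Hartley transform~\cite{Bracewell83} is one. We give each user one of its $n$ frequencies. The estimate is then a single weighted sum of the messages, and both its mean and its noise level come from the same orthogonality identity. Table~\ref{tab} compares the two routes.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
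 & Acharya and Sun~\cite{AS19} & Section~\ref{sec:main}\\ \hline
Size of the transform & $K=2^{\lceil\log_2(k+1)\rceil}$ & $n$\\ \hline
Users per query & $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$ & one\\ \hline
Steps before projecting & average, debias, invert, truncate & one weighted sum\\ \hline
Range & $n\ge K$ & $n\ge k$\\ \hline
Second bound in~\eqref{eq:AS} & $8c\sqrt{(\log k)/n}$ & $2c\sqrt{(\log k)/n}$\\ \hline
\end{tabular}
\caption{Two proofs that one private-coin bit per user suffices.}
\label{tab}
\end{table}

The simplification lies in this choice of transform, which we have not seen used for the problem. The other ingredients are standard. The channel for a bounded number appears in~\cite{DJW18,DKY17}, and trigonometric bases are used for private density estimation in~\cite{DJW18}. Lemma~\ref{lem:proj} is the usual analysis of least squares over a polytope, used for privacy in~\cite{NTZ13,Bassily19,AKLS21}; we include its proof. For $n<k$ we fix a random sign matrix, in the spirit of~\cite{BS15,Xiong22}.

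\paragraph{Organization.}
Section~\ref{sec:main} contains the whole proof for $n\ge k$, a range that includes every case in which the scheme of~\cite{AS19} is defined. The remaining sections are supplements. Section~\ref{sec:had} proves the same bounds for that scheme itself, and Section~\ref{sec:few} obtains~\eqref{eq:AS} for $n<k$. Section~\ref{sec:lower} shortens the companion result of~\cite{AS19} that one bit does not suffice for heavy hitters.

\section{One-Bit Distribution Estimation with One Frequency per User}\label{sec:main}

Give user $j$ a fixed \emph{query} $a_j:[k]\to[-1,1]$, to be answered through the channel
\begin{equation}\label{eq:channel}
W_j(x,y)=\frac12\left(1+\frac{y\,a_j(x)}{c}\right),\qquad y\in\{-1,1\}.
\end{equation}
Any two of these probabilities have ratio at most $(c+1)/(c-1)=e^\eps$, so the scheme is $\eps$-LDP. The messages are independent signs, with
\begin{equation}\label{eq:mean}
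c\,\EE Y_j=\sum_{x\in[k]}a_j(x)p(x).
\end{equation}

For $n\ge k$, the scheme is as follows.
\begin{enumerate}
\item User $j$ answers the query $\displaystyle a_j(x)=\cos\left(\frac{2\pi jx}{n}-\frac\pi4\right)$.
\item The server computes $\displaystyle\tilde p(x)=\frac{2c}{n}\sum_{j=1}^na_j(x)Y_j$ for $x\in[k]$.
\item It outputs $\hat p$, the point of $\Delta_k$ nearest to $\tilde p$ in Euclidean distance.
\end{enumerate}

\begin{theorem}\label{thm:main}
For all $n\ge k$ and $p\in\Delta_k$, this one-bit private-coin $\eps$-LDP scheme satisfies
\begin{equation}\label{eq:main}
\EE\norm{\hat p-p}{2}^2\le\min\left\{\frac{2kc^2}{n},\ 2c\sqrt{\frac{\log k}{n}}\right\}.
\end{equation}
\end{theorem}

\begin{proof}
We have $2\cos(u-\frac\pi4)\cos(v-\frac\pi4)=\cos(u-v)+\sin(u+v)$. For an integer $m$, the geometric sum $\sum_{j=1}^ne^{2\pi\mathrm{i}jm/n}$ is $n$ if $n$ divides $m$, and is $0$ otherwise. Hence, for $x,x'\in[k]$,
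\begin{equation}\label{eq:orth}
\frac2n\sum_{j=1}^na_j(x)a_j(x')
=\frac1n\sum_{j=1}^n\left(\cos\frac{2\pi j(x-x')}{n}+\sin\frac{2\pi j(x+x')}{n}\right)
=\mathbf 1\{x=x'\},
\end{equation}
because $|x-x'|<n$. By~\eqref{eq:mean} and~\eqref{eq:orth}, $\EE\tilde p=p$. By~\eqref{eq:orth} with $x=x'$, the squares of the coefficients in $\tilde p(x)$ sum to $(2c/n)^2(n/2)=2c^2/n$. Now apply the next lemma with $\sigma^2=2c^2/n$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $Y_1,\ldots,Y_n$ be independent signs, and let $\tilde p(x)=\sum_jb_j(x)Y_j$, with fixed coefficients satisfying $\sum_jb_j(x)^2\le\sigma^2$ for every $x\in[k]$. If $\EE\tilde p=p\in\Delta_k$, then the point $\hat p\in\Delta_k$ nearest to $\tilde p$ satisfies
\[
\EE\norm{\hat p-p}{2}^2\le\min\left\{k\sigma^2,\ \sigma\sqrt{2\log k}\right\}.
\]
\end{lemma}

\begin{proof}
Put $z=\tilde p-\EE\tilde p$. A sign $Y$ has variance at most $1$. It also satisfies Hoeffding's bound $\log\EE e^{t(Y-\EE Y)}\le t^2/2$ for all real $t$: the left side and its derivative vanish at $0$, and its second derivative is the variance of an exponentially tilted sign. By independence, $\EE z(x)^2\le\sigma^2$ and $\EE e^{tz(x)}\le e^{t^2\sigma^2/2}$. Jensen's inequality with $t=\sqrt{2\log k}/\sigma$ gives
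\begin{equation}\label{eq:max}
\EE\max_xz(x)\le\frac1t\log\sum_x\EE e^{tz(x)}\le\frac{\log k}{t}+\frac{t\sigma^2}{2}=\sigma\sqrt{2\log k}.
\end{equation}
Moving from $\hat p$ toward $p$ stays in $\Delta_k$, so it cannot bring us closer to $\tilde p$. Thus $\ip{\tilde p-\hat p}{p-\hat p}\le0$, that is,
\begin{equation}\label{eq:basic}
\norm{\hat p-p}{2}^2\le\ip{\tilde p-p}{\hat p-p}.
\end{equation}
Here $\tilde p-p=z$. Cauchy--Schwarz gives $\norm{\hat p-p}{2}\le\norm{z}{2}$, and $\EE\norm{z}{2}^2\le k\sigma^2$ proves the first bound. Since $\hat p$ is a distribution, the right side of~\eqref{eq:basic} is also at most $\max_xz(x)-\ip{z}{p}$. The last term has mean zero, so~\eqref{eq:max} proves the second bound.
\end{proof}

\begin{corollary}\label{cor:l1}
For all $n\ge k$ and $p\in\Delta_k$, we have $\EE\norm{\hat p-p}{1}\le\sqrt{2k^2c^2/n}$.
\end{corollary}

\begin{proof}
Cauchy--Schwarz gives $(\EE\norm{\hat p-p}{1})^2\le k\,\EE\norm{\hat p-p}{2}^2$. Apply~\eqref{eq:main}.
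\end{proof}

This proves~\eqref{eq:AS} for $n\ge k$. Decoding still takes nearly linear time, since $\tilde p$ is read off from one discrete Fourier transform of length $n$, and the projection is computed by sorting. One practical difference from~\cite{AS19} is that the users need to know $n$ rather than $k$.

\section{The Hadamard Scheme Satisfies the Same Bounds}\label{sec:had}

Acharya and Sun state their theorem for their particular estimator, so we verify that form too. Let $K$ be the least power of two above $k$. Let $H$ be the Sylvester Hadamard matrix of order $K$, which has entries $\pm1$ and satisfies $HH^T=KI$. For $i\in[K]$, let $S_i=\{j\in[n]:j\equiv i\pmod K\}$.

In our notation, a user $j\in S_i$ answers the query $a_j(x)=H(x,i)$ through~\eqref{eq:channel}. With $\hat s_i$ the fraction of $+1$ messages in $S_i$, the server computes
\[
\hat q_i=c\left(\hat s_i-\frac1{e^\eps+1}\right),\qquad
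\tilde p(x)=\frac1K\sum_{i=1}^KH(x,i)(2\hat q_i-1)\quad(x\in[k]),
\]
and projects $\tilde p$ onto $\Delta_k$.

\begin{theorem}\label{thm:had}
Whenever this scheme is defined, that is, for $n\ge K$, it satisfies~\eqref{eq:main} and the bound of Corollary~\ref{cor:l1}.
\end{theorem}

\begin{proof}
Since $2\hat q_i-1=c(2\hat s_i-1)$, we have $\tilde p(x)=\sum_jb_j(x)Y_j$, where $b_j(x)=cH(x,i)/(K|S_i|)$ for $j\in S_i$. By~\eqref{eq:mean} and $HH^T=KI$, we get $\EE\tilde p=p$. As $|S_i|\ge\lfloor n/K\rfloor\ge n/(2K)$,
\[
\sum_jb_j(x)^2=\frac{c^2}{K^2}\sum_{i=1}^K\frac1{|S_i|}\le\frac{2c^2}{n}.
\]
Lemma~\ref{lem:proj} gives~\eqref{eq:main}, and the $\ell_1$ bound follows as before.
\end{proof}

\section{Fewer Users than Symbols}\label{sec:few}

For $n<k$, exact orthogonality is impossible. Approximate orthogonality is enough, because only the second bound in~\eqref{eq:AS} has content in this range.

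\begin{theorem}\label{thm:few}
For every $n<k$, some one-bit private-coin $\eps$-LDP scheme satisfies~\eqref{eq:AS} for all $p\in\Delta_k$, with $6$ in place of $8$.
\end{theorem}

\begin{proof}
Any two distributions satisfy $\norm{\hat p-p}{2}^2\le\norm{\hat p-p}{1}\le2$. This gives the first $\ell_2$ bound and the $\ell_1$ bound.

Let $\beta=2\sqrt{(\log k)/n}$. Draw all the $a_j(x)$ as independent fair signs, and put $G(x,x')=\frac1n\sum_ja_j(x)a_j(x')$. Then $G(x,x)=1$. For $x\ne x'$, the entry $G(x,x')$ is an average of $n$ independent fair signs, so Hoeffding's inequality~\cite{Hoeffding63} gives
\[
\Pr(|G(x,x')|>\beta)\le2e^{-n\beta^2/2}=2/k^2.
\]
There are fewer than $k^2/2$ unordered pairs, so some choice of signs has $|G(x,x')|\le\beta$ for all $x\ne x'$. Fix these queries once and for all; they do not depend on $p$.

Use the channel~\eqref{eq:channel}, and project $\tilde p(x)=\frac cn\sum_ja_j(x)Y_j$ onto $\Delta_k$. By~\eqref{eq:mean}, $\EE\tilde p=Gp$, so $\norm{\EE\tilde p-p}{\infty}\le\beta$. Neither~\eqref{eq:max} nor~\eqref{eq:basic} used unbiasedness, and now $\sigma=c/\sqrt n$. With $z=\tilde p-\EE\tilde p$, they give
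\[
\EE\norm{\hat p-p}{2}^2\le\EE\Big[\max_xz(x)-\ip{z}{p}\Big]+2\beta
\le(\sqrt2\,c+4)\sqrt{\frac{\log k}{n}}\le6c\sqrt{\frac{\log k}{n}}.\qedhere
\]
\end{proof}

\section{One Bit Does Not Suffice for Heavy Hitters}\label{sec:lower}

In heavy hitter estimation the data are arbitrary, and the target is $N_x/n$, where $N_x$ is the number of users holding $x$. For private-coin schemes, \cite[Theorem~4]{AS19} states a lower bound of $1/(2^{\ell+2}+4)$ on the error when $\ell<\log_2k-2$ and $n>12(2^\ell+1)^2$. We keep their construction and replace their concentration argument by a comparison of means. This removes the condition on $n$ and gains a factor of four.

\begin{theorem}\label{thm:lower}
Let $2^\ell<k$ and $n\ge1$. For every $\ell$-bit private-coin scheme, private or not, there is a dataset on which $\EE\max_x|\hat p(x)-N_x/n|\ge1/(2^\ell+1)$.
\end{theorem}

\begin{proof}
Let $m=2^\ell+1$. For each $j$, the rows $W_j(1,\cdot),\ldots,W_j(m,\cdot)$ lie in $\RR^{m-1}$. So there is $v_j\in\RR^m$ with $\norm{v_j}{1}=2$ and $\sum_xv_j(x)W_j(x,y)=0$ for all $y$. Summing over $y$ gives $\sum_xv_j(x)=0$. Hence the positive and negative parts $v_j^+$ and $v_j^-$ are distributions, and they induce the same law of $Y_j$.

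By averaging, some $x_0\in[m]$ has $\sum_j|v_j(x_0)|\ge2n/m$. Change the signs of the $v_j$ so that $v_j(x_0)\ge0$ for all $j$. If the $X_j$ are drawn independently from the $v_j^+$, then $\EE N_{x_0}/n\ge2/m$. If they are drawn from the $v_j^-$, then $N_{x_0}=0$. The mean $\mu$ of $\hat p(x_0)$ is the same in both cases, so the expected errors are at least $2/m-\mu$ and $\mu$, respectively. One of these is at least $1/m$, and therefore so is the expected error on some fixed dataset.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLS21}
J.~Acharya, P.~Kairouz, Y.~Liu, and Z.~Sun, ``Estimating sparse discrete distributions under privacy and communication constraints,'' in \emph{ALT}, 2021. arXiv:2011.00083.

\bibitem{AS19}
J.~Acharya and Z.~Sun, ``Communication complexity in locally private distribution estimation and heavy hitters,'' in \emph{ICML}, 2019. arXiv:1905.11888.

\bibitem{ASZ19}
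J.~Acharya, Z.~Sun, and H.~Zhang, ``Hadamard response: Estimating distributions privately, efficiently, and with little communication,'' in \emph{AISTATS}, 2019. arXiv:1802.04705.

\bibitem{Bassily19}
R.~Bassily, ``Linear queries estimation with local differential privacy,'' in \emph{AISTATS}, 2019.

\bibitem{BS15}
R.~Bassily and A.~Smith, ``Local, private, efficient protocols for succinct histograms,'' in \emph{STOC}, 2015.

\bibitem{Bracewell83}
R.~N. Bracewell, ``Discrete Hartley transform,'' \emph{Journal of the Optical Society of America}, vol.~73, 1983.

\bibitem{CKO20}
W.-N. Chen, P.~Kairouz, and A.~\"Ozg\"ur, ``Breaking the communication-privacy-accuracy trilemma,'' in \emph{NeurIPS}, 2020. arXiv:2007.11707.

\bibitem{DKY17}
B.~Ding, J.~Kulkarni, and S.~Yekhanin, ``Collecting telemetry data privately,'' in \emph{NeurIPS}, 2017.

\bibitem{DJW18}
J.~C. Duchi, M.~I. Jordan, and M.~J. Wainwright, ``Minimax optimal procedures for locally private estimation,'' \emph{Journal of the American Statistical Association}, vol.~113, 2018.

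\bibitem{Hoeffding63}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{Journal of the American Statistical Association}, vol.~58, 1963.

\bibitem{KLNRS11}
S.~P. Kasiviswanathan, H.~K. Lee, K.~Nissim, S.~Raskhodnikova, and A.~Smith, ``What can we learn privately?'' \emph{SIAM Journal on Computing}, vol.~40, 2011.

\bibitem{NTL24}
S.-H. Nam, V.~Y.~F. Tan, and S.-H. Lee, ``Optimal private discrete distribution estimation with 1-bit communication,'' \emph{IEEE Transactions on Information Forensics and Security}, 2024. arXiv:2310.11005.

\bibitem{NTZ13}
A.~Nikolov, K.~Talwar, and L.~Zhang, ``The geometry of differential privacy: The sparse and approximate cases,'' in \emph{STOC}, 2013.

\bibitem{Warner65}
S.~L. Warner, ``Randomized response: A survey technique for eliminating evasive answer bias,'' \emph{Journal of the American Statistical Association}, vol.~60, 1965.

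\bibitem{Xiong22}
Z.~Xiong, J.~Sun, X.~Mao, J.~Wang, Y.~Shan, and Z.~Huang, ``Compressive sensing approaches for sparse distribution estimation under local privacy,'' in \emph{The ACM Web Conference}, 2022. arXiv:2012.02081.

\bibitem{YB18}
M.~Ye and A.~Barg, ``Optimal schemes for discrete distribution estimation under locally differential privacy,'' \emph{IEEE Transactions on Information Theory}, vol.~64, 2018.

\end{thebibliography}

\end{document}
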